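# Stability of small-amplitude discrete breathers in a two-dimensional hexagonal Fermi-Pasta-Ulam lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the hexagonal Fermi-Pasta-Ulam (FPU) lattice with an odd force law $V(Q)=Q+bQ^3+dQ^5+\cdots$, $b>0$. Its envelope equation is the critical nonlinear Schrödinger (NLS) equation, which leaves the stability of small breathers undecided. We prove that the least energy attained by breathers in the limit of small amplitude is $E_*=2M/(27\sqrt3\,b)$, where $M$ is the mass of the Townes soliton. This is two thirds of the energy of the stationary breather found formally by Butt and Wattis. We then determine a constant $\rho_*>0$ which separates two regimes. If $d<\rho_*b^2$, there is a spectrally stable exact breather at every energy slightly above $E_*$. If $d>\rho_*b^2$, every small breather with energy near $E_*$ is exponentially unstable. The purely quartic lattice therefore has stable breathers of arbitrarily small amplitude. In the range $40d>27b^2$, where higher-order terms were expected to be stabilising, we prove that the stationary Butt–Wattis breather is unstable at small amplitude.

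## 1. Introduction

A discrete breather is a periodic oscillation of a lattice whose amplitude decays in space. In two dimensions the energy of a family of breathers typically stays positive as the amplitude tends to zero. This was predicted by Flach *et al* [1], and Weinstein [2] proved an excitation threshold for discrete NLS equations. The envelope of a small breather is then the Townes soliton, whose mass is independent of its frequency. The Vakhitov–Kolokolov test [3] is degenerate for this soliton, so stability depends on terms which the NLS approximation omits.

Butt and Wattis [4] examined these terms for a hexagonal electrical lattice by multiple scales. They obtained approximate breathers, estimates of their energy and, for symmetric potentials, a generalised NLS equation. Comparison with a related equation led them to seek stable breathers when $40d>27b^2$, and their simulations showed long-lived ones. Formal analyses of the honeycomb [5] and kagome [6] lattices have followed.

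The rigorous results closest to ours concern other regimes. Aubry *et al* [7] prove existence by variational methods. Bambusi *et al* [8] construct Klein–Gordon breathers close to NLS solitons for subcritical nonlinearities. Pelinovsky *et al* [9] treat existence and stability in weakly coupled Klein–Gordon lattices.

Kevrekidis *et al* [10] relate changes of stability to extrema of the energy as a function of frequency. They note that a favourable slope does not exclude oscillatory or period-doubling instabilities. For the critical NLS equation with a periodic potential, Ilan and Weinstein [11] computed the corresponding slope near a band edge by a higher-order expansion. We know of no earlier proof of stability for FPU breathers in the critical Townes limit.

Such a proof meets two obstacles. The phonon spectrum reaches down to zero frequency, so its Floquet multipliers fill the unit circle. Also, the position of a wide breather is pinned only beyond all orders of the expansion. We deal with both through a stability criterion which needs no nondegeneracy with respect to position.

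In Section 2 we reformulate the lattice equations and describe the carrier waves. The dispersion relation has two inequivalent maxima. The stationary breather of [4] uses one of them, and we call it *rotating*. Breathers which use both equally are called *standing*. In Section 3 we construct both kinds exactly, and show that small breathers of nearly minimal energy are standing (Theorem 1). In Section 4 we prove the stability criterion and the main result (Theorem 2). Section 5 discusses these results, and the appendix bounds the constants without numerical computation.

## 2. The hexagonal lattice with a symmetric potential

### 2.1. Preliminaries

Let $a_1=(1,0)$ and $a_{2,3}=(-\frac12,\pm\frac{\sqrt3}2)$. These vectors generate a lattice $\Lambda$ with cell area $\sqrt3/2$. The equations of [4] are

$$\ddot Q=-LV(Q),\qquad (LQ)(x)=\sum_{j=1}^3\{2Q(x)-Q(x+a_j)-Q(x-a_j)\}.\tag{2.1}$$

We assume that $V$ is odd and analytic near zero, with

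$$V(Q)=Q+bQ^3+dQ^5+O(Q^7),\qquad b>0,\qquad \rho=d/b^2 .$$

The Hamiltonian form is $\dot Q=LP$, $\dot P=-V(Q)$. The energy is $E=\sum_x\{\frac12P\,LP+\Upsilon(Q)\}$, where $\Upsilon'=V$ and $\Upsilon(0)=0$.

The phonon frequencies fill $[0,3]$. By a *breather* we mean a nonzero solution $Q\in C^2(\mathbb R;\ell^2(\Lambda))$ with period $2\pi/\Omega$, where $\Omega>3$. Its *amplitude* is $\sup|Q|$. It is *spectrally stable* if the monodromy operator of the linearised equation on $\ell^2\times\ell^2$ has all its spectrum on the unit circle. We write

$$\Omega^2=9+\tfrac34\varepsilon^2,\qquad \eta=\Omega-3,\qquad \kappa=1-\frac9{\Omega^2}=\frac{\varepsilon^2}{12+\varepsilon^2}.$$

The Townes soliton $R$ is the positive radial decaying solution of $-\Delta R+R=R^3$ in $\mathbb R^2$. We use the following known facts [12–14].

* $R$ is a radially decreasing Schwartz function. With $M=\int R^2\approx11.70$, one has $\int|\nabla R|^2=M$ and $\int R^4=2M$.
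* The operator $L_-=1-\Delta-R^2$ is nonnegative, with kernel spanned by $R$. The operator $L_+=1-\Delta-3R^2$ has exactly one negative eigenvalue, and its kernel is spanned by $\partial_1R,\partial_2R$.
* For $f\in H^1(\mathbb R^2)$,
$$\int f^4\le\frac2M\int|\nabla f|^2\int f^2,\tag{2.2}$$
with equality only for multiples of translated and dilated copies of $R$.

Let $h(p)=p_1^3-3p_1p_2^2$, and define

$$I=\int R^6,\qquad T=\int h(\nabla)R\;L_-^{-1}h(\nabla)R .$$

The inverse exists here because $h(\nabla)R$ has angular momentum three. The equation for $R$ gives $\int(\Delta R)^2=I-3M$.

### 2.2. Reformulation of the model equations

We take the voltage $v=V(Q)$ as the unknown, and set $\tau=\Omega t$ and $D=-i\partial_\tau$. The inner product $\langle\cdot,\cdot\rangle$, with norm $\|\cdot\|$, sums over $\Lambda$ and averages over $\tau$. It is antilinear in its first argument. Put

$$N(v)=v-V^{-1}(v)=bv^3+(d-3b^2)v^5+O(v^7),\qquad K=\Omega^{-2}LD^{-2}.$$

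Consider a breather of small amplitude, and let $m=\sup|v|$. Since $L$ is injective, (2.1) shows that $v$ has zero time average, and that $Q=Kv$ on all nonzero harmonics.

Let $u(\tau)=v(\tau)+v(\tau+\pi)$. Then $Q(\tau)+Q(\tau+\pi)=(1+O(m^2))u$ pointwise. Pairing with $u$ gives $(1+O(m^2))\|u\|^2=\langle u,Ku\rangle\le\frac14\|u\|^2$, so $u=0$.

We therefore work throughout with functions containing only odd harmonics in $\tau$. On these, $0\le K\le1-\kappa$, and (2.1) is equivalent to

$$(1-K)v=N(v).\tag{2.3}$$

This is the equation $S_v=0$ for the action

$$S(v,\Omega)=\tfrac12\langle v,(1-K)v\rangle-\sum_x\frac1{2\pi}\int_0^{2\pi}G(v)\,d\tau,\qquad G(v)=\int_0^vN .$$

For a solution, $P=-\Omega^{-1}\partial_\tau^{-1}v$ and $\Upsilon(Q)=vQ-\frac12v^2+G(v)$. Averaging the energy in time gives

$$E=\langle v,Kv\rangle-S=\Omega S_\Omega-S=(1+O(m^2))\|v\|^2.\tag{2.4}$$

Set $W=N'(v)=O(m^2)$ and $A=S_{vv}=1-K-W$. Differentiating (2.3) gives $ADv=0$. By separating the first harmonic from the others, we see that $\|Ky\|\le\|KD^{-1}y\|+\frac19\|y\|$. Hence, for small $m$,

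$$\|y\|\le C\left(\|KD^{-1}y\|+\|Ay\|\right).\tag{2.5}$$

Taking $y=Dv$ shows that $\|Kv\|$, $\langle v,Kv\rangle^{1/2}$, $\|v\|$ and $\|Dv\|$ are uniformly comparable.

### 2.3. The dispersion relation and the carrier waves

The symbol of $L$ is $\omega^2(k)=6-2\sum_j\cos(k\cdot a_j)$. Modulo the reciprocal lattice, it attains its maximum only at $\pm k_*$, where $k_*=(-4\pi/3,0)$. Since $k_*\cdot a_j\equiv2\pi/3$ for each $j$,

$$9-\omega^2(\pm k_*+p)=\frac34\left(|p|^2\pm\frac{h(p)}{2\sqrt3}-\frac{|p|^4}{16}\right)+O(|p|^5).\tag{2.6}$$

The phase $\phi=k_*\cdot x$ takes three values modulo $2\pi$. Square brackets $[\,\cdot\,]$ denote the mean over these values and over $\tau$. The resonant carriers form the four-dimensional real space $\mathcal C$ of functions

$$e=\sqrt2\,\mathrm{Re}\{(z_+e^{i\phi}+z_-e^{-i\phi})e^{i\tau}\}.$$

They satisfy $[e^2]=|z_+|^2+|z_-|^2$ and

$$[e^4]=\tfrac32[e^2]^2+3|z_+z_-|^2\le\tfrac94[e^2]^2,\tag{2.7}$$

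with equality exactly when $|z_+|=|z_-|$.

Let $\mathcal P$ be the orthogonal projection onto $\mathcal C$, and let $J=\partial_\phi$ on $\mathcal C$. By (2.6), on a wave $f(\varepsilon x)$ with a Schwartz envelope $f:\mathbb R^2\to\mathcal C$, the operator $1-K$ acts as

$$\kappa\left(1-\Delta+\frac{\varepsilon}{2\sqrt3}h(\nabla)J-\frac{\varepsilon^2}{16}\Delta^2+O(\varepsilon^3)\right).\tag{2.8}$$

We use two types of carrier with $[e^2]=1$. For both, $\mathcal Pe^3=ge$, where $g=[e^4]$. Put $e_\perp=e^3-ge$ and $n=(1-K_0)^{-1}e_\perp$. Here $K_0$ is $K$ at $\Omega=3$: it multiplies $e^{\pm i\phi+ij\tau}$ by $j^{-2}$ and annihilates functions of $\tau$ alone. Let $c_1,\dots,c_4$ be the eigenvalues of $e'\mapsto3\mathcal P(e^2e')/g$ on $\mathcal C$. Elementary trigonometry gives the following table.

| | standing | rotating |
|---|---|---|
| $e$ | $2\cos(\phi+\theta)\cos\tau$ | $\sqrt2\cos(\phi+\tau)$ |
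| $g$ | $9/4$ | $3/2$ |
| $c_i$ | $3,\,1,\,1,\,\frac13$ | $3,\,1,\,2,\,2$ |
| $e_\perp$ | $\frac32\cos(\phi+\theta)\cos3\tau+\frac12\cos3\theta\,(3\cos\tau+\cos3\tau)$ | $\frac1{\sqrt2}\cos3\tau$ |
| $[e_\perp n]$ | $\frac{81}{128}+\frac54\cos^23\theta$ | $\frac14$ |
| $[e^6]$ | $\frac{45}8+\frac54\cos^23\theta$ | $\frac52$ |

In both cases the first two eigenvectors are $e$ and $Je$. In the standing case the other two are $\partial_\tau e$ and $J\partial_\tau e$. We also allow a time shift $\tau\mapsto\tau+\tau_0$. The standing carriers are then exactly the normalised cases of equality in (2.7).

## 3. Higher-order asymptotic analysis

### 3.1. Approximate solutions

Let $X_0$ and $X_1$ be the spaces with norms

$$\|y\|_0^2=\kappa^{-1}\langle y,(1-K)y\rangle,\qquad\|y\|_1=\|Dy\|_0 .$$

On every harmonic, the symbol of $(1-K)/\kappa$ is at least a constant times $1+\varepsilon^{-2}\mathrm{dist}(k,\{\pm k_*\})^2$. The Hausdorff–Young and Hölder inequalities therefore give

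$$\|y\|_{L^2_\tau\ell^6}\le C\varepsilon^{2/3}\|y\|_0,\qquad\|y\|_{H^1_\tau\ell^6}\le C\varepsilon^{2/3}\|y\|_1 .$$

Also $\|(1-K)^{-1}y\|_0\le\kappa^{-1}\|y\|$. Since $N$ begins at cubic order, the map

$$\Phi(v)=v-(1-K)^{-1}N(v)$$

and each of its derivatives are bounded on bounded subsets of $X_1$, uniformly for small $\varepsilon$. This map is the $X_0$-gradient of $S/\kappa$. Its derivative $\Phi'(v)=(1-K)^{-1}A$ is self-adjoint on $X_0$, and as an operator on $X_0$ it is uniformly Lipschitz in $v$ on these subsets.

For either type of carrier, set

$$v_{\rm a}=\gamma(Re+\varepsilon R_1Je)+b\gamma^3R^3n,\qquad\gamma^2=\frac\kappa{bg},\qquad R_1=-\frac{L_-^{-1}h(\nabla)R}{2\sqrt3}.\tag{3.1}$$

The envelopes are Schwartz functions, evaluated at $\varepsilon(x-x_0)$ with $x_0\in\mathbb R^2$. The parameters are $q=(x_0,\theta,\tau_0)$, with $\theta$ omitted in the rotating case. Near a given $\varepsilon_0$, with corresponding $\eta_0$, we estimate derivatives in the *scaled variables* $\eta/\eta_0\in[\frac12,2]$, $\varepsilon_0x_0$, $\theta$ and $\tau_0$.

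Substitute (3.1) into (2.3) and use (2.8). The remaining terms are $O(\varepsilon^5)$ pointwise if their carrier lies in $\mathcal C$, and $O(\varepsilon^4)$ otherwise. Their envelopes decay rapidly, so their $\ell^2$ norms are $O(\varepsilon^4)$ and $O(\varepsilon^3)$. Applying $(1-K)^{-1}$ and taking the $X_1$ norm costs factors $O(\varepsilon^{-2})$ and $O(\varepsilon^{-1})$ respectively. Thus

$$\|\Phi(v_{\rm a})\|_1=O(\varepsilon^2),\tag{3.2}$$

and the same holds for scaled derivatives in $q$.

By Poisson summation, the lattice sum of a Schwartz envelope times a function of $(\phi,\tau)$, averaged in $\tau$, is $2/(\sqrt3\varepsilon^2)$ times the integral of its mean. The error is smaller than any power of $\varepsilon$. Hence

$$S(v_{\rm a},\Omega)=\frac{2\kappa^2}{\sqrt3\,bg\,\varepsilon^2}\left\{\frac M2-\varepsilon^2\left(\frac{I-3M}{32}+\frac T{24}+\chi I\right)+O(\varepsilon^3)\right\},\tag{3.3}$$

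where

$$\chi=\frac{3[e_\perp n]+(\rho-3)[e^6]}{72g^2}.$$

The first correction in (3.3) comes from $\Delta^2$ in (2.8). The second is

$$\frac12\int R_1L_-R_1+\frac1{2\sqrt3}\int R_1h(\nabla)R=-\frac T{24}.$$

The third combines the contribution of $n$ with the sextic term of $G$. The table gives

$$\chi=-\frac{71}{1728}+\frac{5\rho(10+\cos6\theta)}{2916}\quad\text{(standing)},\qquad\chi=-\frac1{24}+\frac{5\rho}{324}\quad\text{(rotating)}.$$

### 3.2. The linearised operator

**Lemma 1.** *Suppose that $\|v-v_{\rm a}\|_1\to0$ as $\varepsilon\to0$. In the standing case, $\Phi'(v)$ has one eigenvalue tending to $-2$ and four tending to $0$. In the rotating case, it has three eigenvalues tending to $-2,-1,-1$ and three tending to $0$. The rest of the spectrum is bounded below by a positive constant. These statements are uniform in $q$.*

*Proof.* We find the limits of the upper min-max values of the form $\kappa^{-1}\langle y,Wy\rangle$ on $X_0$. By Section 3.1 we may replace $W/\kappa$ by the bounded function $3R^2e^2/g$, at a cost $o(1)$.

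Let $\Pi_p$ project onto the first harmonic and onto wavevectors within $p\varepsilon$ of $\pm k_*$. Then $\|(1-\Pi_p)y\|\le C(p^{-1}+\varepsilon)\|y\|_0$. Replacing $y$ by $\Pi_py$ therefore changes the form by $O(p^{-1}+\varepsilon)$ in norm.

An element of the range of $\Pi_p$ is $\varepsilon\sum_if_i(\varepsilon(x-x_0))e_i$. Here the $e_i$ are orthonormal eigenvectors for the $c_i$, and each $\hat f_i$ is supported in the disc of radius $p$. For fixed $p$, Poisson summation and (2.6) show that the form and $\|y\|_0^2$ converge, in the norm of forms, to

$$\frac2{\sqrt3}\sum_ic_i\int R^2f_i^2\qquad\text{and}\qquad\frac2{\sqrt3}\sum_i\|f_i\|_{H^1}^2 .$$

Let $\varepsilon\to0$ and then $p\to\infty$. The min-max values converge to the eigenvalues of $\bigoplus_ic_i(1-\Delta)^{-1}R^2$.

By the properties of $L_\pm$, the compact operator $(1-\Delta)^{-1}R^2$ has the simple eigenvalue $1$, with eigenfunction $R$. Next comes the double eigenvalue $\frac13$, with eigenfunctions $\partial_jR$, and all others are smaller. Inserting the $c_i$ proves the lemma. ∎

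The proof applies equally to functions odd in $\tau$ when $v$ and $v_{\rm a}$ are even. It also applies to functions invariant under rotation through $2\pi/3$ when $v$ and $v_{\rm a}$ are invariant.

### 3.3. Reduction to finitely many parameters

We use a variational Lyapunov–Schmidt reduction of the standard kind [15]. Let $Z$ be the span of the scaled derivatives $\partial_qv_{\rm a}$, and let $Z^\perp$ be its orthogonal complement in $X_0$. These derivatives are uniformly independent, and $\Phi'(v_{\rm a})$ is $O(\varepsilon^2)$ on them. Their number equals the number of small eigenvalues in Lemma 1.

The compression of $\Phi'(v_{\rm a})$ to $Z^\perp$ is therefore uniformly invertible in $X_0$. Its Morse index is one in the standing case and three in the rotating case. It is also uniformly invertible in $X_1$. Indeed, the two norms agree on the first harmonic and are comparable on $Z$, while the higher-harmonic part of $(1-K)^{-1}W$ has norm $O(\varepsilon)$ on both spaces.

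By (3.2) and the contraction principle, a ball of fixed radius in $X_1$ contains a unique $w\in Z^\perp$ such that $\Phi(v_{\rm a}+w)\in Z$. It satisfies $\|w\|_1=O(\varepsilon^2)$. Define

$$v(\Omega,q)=v_{\rm a}+w,\qquad s(\Omega,q)=S(v(\Omega,q),\Omega)=S(v_{\rm a},\Omega)+O(\varepsilon^6).$$

Substituting $\varepsilon^2=8\eta+\frac43\eta^2$ into (3.3) gives

$$s=\frac1{18\sqrt3\,bg}\left(M\eta+\frac\Gamma3\eta^2\right)+O(\eta^{5/2}),\tag{3.4}$$

where $\Gamma=M-2T-(\frac32+48\chi)I$. For the standing and rotating carriers respectively, $\Gamma$ equals

$$\Gamma_{\rm s}(\theta)=M-2T+\frac{17}{36}I-\frac{20}{243}(10+\cos6\theta)\rho I,\qquad\Gamma_{\rm r}=M-2T+\frac12I-\frac{20}{27}\rho I.\tag{3.5}$$

We need to differentiate (3.4). Each scaled derivative of $v_{\rm a}$, of $\Phi$ and of the projection onto $Z$ is uniformly bounded. For derivatives in $\eta$, this uses the boundedness of $\eta(1-K)^{-1}$. Implicit differentiation gives the same bounds for $w$ and $s/\eta_0$.

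The remainder in (3.4), divided by $\eta_0$, is thus $O(\varepsilon^3)$ and has bounded derivatives of every order. By the Landau–Kolmogorov interpolation inequality, its first two scaled derivatives are $o(\varepsilon^2)$. So (3.4) may be differentiated twice in the scaled variables, with error $o(\eta^2)$. Likewise, the scaled first derivatives of $w$ are $o(1)$.

It follows that the vectors $\partial_qv$ pair nondegenerately with $Z$. Hence $v(\Omega,q)$ solves (2.3) if and only if $s_q=0$. These solutions are our *standing* and *rotating breathers*. Uniformly in $x$ and $t$, they have the respective forms

$$Q=\frac{2\varepsilon}{\sqrt{27b}}R(\varepsilon(x-x_0))\cos(k_*\cdot x+\theta)\cos(\Omega t+\tau_0)+O(\varepsilon^2),\tag{3.6}$$

$$Q=\frac{\varepsilon}{3\sqrt b}R(\varepsilon(x-x_0))\cos(k_*\cdot x+\Omega t+\tau_0)+O(\varepsilon^2).\tag{3.7}$$

The second is the stationary breather of [4], with the Townes profile in place of its sech approximation.

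### 3.4. Breather energy

**Theorem 1.** *Let $E_*=2M/(27\sqrt3\,b)$.*

*(i) For every small $\varepsilon>0$ there is a standing breather, and there is a rotating breather with $x_0=0$. As $\varepsilon\to0$, their energies tend to $E_*$ and $\frac32E_*$ respectively.*

*(ii) Every sequence of breathers with amplitudes tending to zero satisfies $\liminf E\ge E_*$.*

*(iii) There is $\delta>0$ such that every breather with amplitude less than $\delta$ and energy less than $E_*+\delta$ is a standing breather.*

*Proof.* (i) The function $s$ is independent of $\tau_0$, periodic in $\theta$, and periodic in $x_0$ under $3\Lambda$. It therefore has a critical point in $q$. Rotation through $2\pi/3$ about the origin preserves $\phi$ modulo $2\pi$ and preserves $h$. So, in the rotating case, $x_0=0$ is critical, and by uniqueness of $w$ the solution is invariant under this rotation. From (2.4) and (3.4),

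$$E=\Omega s_\Omega-s=\frac{3M+2\Gamma\eta+o(\eta)}{18\sqrt3\,bg}.\tag{3.8}$$

(ii) Take a sequence with $m=\sup|v|\to0$ and bounded energy. Translate it so that each supremum is attained at $x=0$. By (2.4) and (2.5), $\|Dv\|$ is bounded. Equation (2.3) then gives $\kappa\le Cm^2$ and $\|(1-K)Dv\|\le Cm^2$.

Let $\Pi$ project onto the first harmonic and onto wavevectors within distance $1$ of $\pm k_*$. Then $\|D(1-\Pi)v\|\le Cm^2$, so $(1-\Pi)v=O(m^2)$ uniformly. Write $\Pi v=mf_m(mx)$, where $f_m:\mathbb R^2\to\mathcal C$ has Fourier support in the disc of radius $1/m$. By Plancherel's theorem and (2.6), $f_m$ is bounded in $H^2$, and

$$E=\frac2{\sqrt3}\int[f_m^2]+o(1).$$

Along a subsequence, $\kappa/m^2\to\mu\ge0$, and $f_m\to f$ weakly in $H^2$ and locally uniformly. The normalisation at the origin ensures that $f\ne0$. Test (2.3) against slowly modulated carriers and pass to the limit. This yields

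$$\mu f-\tfrac1{12}\Delta f=b\,\mathcal Pf^3 .$$

Pairing with $f$, together with the Pohozaev identity, gives

$$\mu\int[f^2]=\frac1{12}\int[|\nabla f|^2]=\frac b2\int[f^4].$$

In particular $\mu>0$. Apply (2.7), and then apply (2.2) to $[f^2]^{1/2}$. We obtain

$$\int[|\nabla f|^2]\le\frac{27b}2\int[f^2]^2\le\frac{27b}M\int[|\nabla f|^2]\int[f^2].$$

Thus $\int[f^2]\ge M/(27b)$, and (ii) follows by weak lower semicontinuity.

(iii) Otherwise there is a sequence as above, containing no standing breather, with $E\to E_*$. All the last inequalities are then equalities, and $f_m\to f$ in $L^2$, hence in $H^1$.

Equality in (2.2) makes $[f^2]^{1/2}$ a rescaled Townes soliton. Equality of the gradient norms of $f$ and $[f^2]^{1/2}$ makes the direction of $f$ constant. Equality in (2.7) makes this direction a standing carrier $e$. The limit equation now gives

$$f(X)=\sqrt{\mu/(bg)}\;R\big(\sqrt{12\mu}\,(X-X_0)\big)\,e .$$

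We have $\varepsilon/m\to\sqrt{12\mu}$ and $\|(1-\Pi)v\|_1=O(m)$. So $\|v-v_{\rm a}\|_1\to0$, with $x_0=X_0/m$. By the implicit function theorem, an $o(1)$ change of the scaled parameters $q$ puts $v-v_{\rm a}$ in $Z^\perp$. Uniqueness of $w$ shows that $v$ is a standing breather, which is a contradiction. ∎

## 4. Stability results

### 4.1. Preliminaries

The linearised equation $\ddot y=-LV'(Q)y$ has period $\pi/\Omega$. Its evolution operator over this time is invertible. It is a compact perturbation of the harmonic evolution operator, whose spectrum lies on the unit circle. By the analytic Fredholm theorem, any spectrum off the circle consists of eigenvalues.

Write such an eigenvalue as $-e^{i\pi\nu}$, where $|\mathrm{Re}\,\nu|\le1$ and $\mathrm{Im}\,\nu\ne0$. Put $V'(Q)y=e^{i\nu\tau}\zeta$. Then $\zeta$ has only odd harmonics, and the eigenvalue problem is equivalent to

$$(1-W-K_\nu)\zeta=0,\qquad K_\nu=\Omega^{-2}L(D+\nu)^{-2}.\tag{4.1}$$

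A solution with $\nu=-i\sigma$, $\sigma>0$, gives the real Floquet multiplier $e^{2\pi\sigma}>1$.

The operator $W$ differs by a compact operator from its compression to the harmonics $|j|\ge3$. On these harmonics $\|K_{-i\sigma}\|\le\frac19$, and on the first harmonic $\|K_{-i\sigma}\|\le1-\kappa$. Consequently, for small $m$ and $\sigma\ge0$, the real operator

$$B_\sigma=1-W-K_{-i\sigma}$$

is a compact perturbation of an operator whose symmetric part is positive definite.

The Hessian $S''$ in the variables $(v,\Omega)$ has entries $S_{vv}=A$, $S_{v\Omega}=2Kv/\Omega$ and $S_{\Omega\Omega}=-3\langle v,Kv\rangle/\Omega^2<0$. Eliminating $\Omega$ gives the Schur complement

$$H=A+\tfrac43Ku\,\langle Ku,\cdot\,\rangle,\qquad u=v/\langle v,Kv\rangle^{1/2}.$$

The Morse indices therefore satisfy

$$\operatorname{ind}S''=1+\operatorname{ind}H.\tag{4.2}$$

The operator $H$ plays the part of the constrained Hessian in the theory of solitary waves [3, 16].

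### 4.2. A sufficient condition for stability

**Proposition 1.** *There is $m_0>0$ such that every breather with amplitude less than $m_0$ and $H\ge0$ is spectrally stable.*

*Proof.* Suppose instead that there is a sequence of breathers with $m\to0$ and $H\ge0$, and solutions of (4.1) with $\|\zeta\|=1$ and $\nu=\alpha+i\beta$, $\beta\ne0$. Complex conjugation replaces $\nu$ by $-\bar\nu$, so we may take $-1\le\alpha\le0$.

*Step 1: $\nu\to0$.* Suppose that $|\nu|$ is bounded below along a subsequence. For odd $j\ne1$ we have $|j+\nu|^2\ge1+|\nu|^2$. Equation (4.1) then shows that the harmonics of $\zeta$ satisfy $\sum_{j\ne1}\|\zeta_j\|^2=O(m^4)$.

Put $\lambda_j=\Omega^{-2}\langle\zeta_j,L\zeta_j\rangle\in[0,\|\zeta_j\|^2]$. Pairing (4.1) with $\zeta$ gives

$$1-\langle\zeta,W\zeta\rangle=\sum_j\lambda_j(j+\nu)^{-2}.\tag{4.3}$$

Hence $\lambda_1(1+\nu)^{-2}\to1$. As $\mathrm{Re}(1+\nu)\ge0$, this implies $\arg(1+\nu)\to0$ and $|1+\nu|\le1+o(1)$. The imaginary part of (4.3), divided by $-2\beta$, is

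$$\sum_j\lambda_j\frac{j+\alpha}{|j+\nu|^4}=0 .$$

The term $j=1$ is at least $1-o(1)$, and the others sum to $o(1)$. This is impossible.

*Step 2: $\zeta$ is close to a multiple of the phase mode $Du$.* For small $\nu$, (4.1) reads

$$A\zeta=K\left(-2\nu D^{-1}+3\nu^2D^{-2}-4\nu^3D^{-3}+\cdots\right)\zeta.\tag{4.4}$$

Write $y=D^{-1}\zeta=cu+\xi$, where $\langle Ku,\xi\rangle=0$. By Section 2.2, $\|Du\|$, $c$ and $\|\xi\|$ are bounded. Since $u$ is real, $\langle u,KD^{-1}u\rangle=0$. Both $\langle u,KD^{-1}y\rangle$ and $\langle y,KD^{-1}y\rangle$ are therefore $O(\|\xi\|)$.

Pair (4.4) with $Du\in\ker A$ and divide by $2\nu$. This gives

$$\langle Ku,\zeta\rangle=\tfrac32\nu c+O(|\nu|^2\|\xi\|+|\nu|^3).\tag{4.5}$$

Next pair (4.4) with $\zeta$. The left side is real, and so is every coefficient of the power series on the right. Apply the real-linear map $z\mapsto\mathrm{Im}(\bar\nu z)/\mathrm{Im}\,\bar\nu$. It fixes real numbers, sends $\nu$ to $0$, sends $\nu^2$ to $-|\nu|^2$, and sends $\nu^k$ to a number of modulus at most $(k-1)|\nu|^k$. Thus

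$$\langle\zeta,A\zeta\rangle=-3|\nu|^2\left(|c|^2+\langle\xi,K\xi\rangle\right)+O(|\nu|^3\|\xi\|+|\nu|^4).\tag{4.6}$$

When (4.5) and (4.6) are combined, the terms in $|c|^2$ cancel:

$$0\le\langle\zeta,H\zeta\rangle=-3|\nu|^2\langle\xi,K\xi\rangle+O(|\nu|^3\|\xi\|+|\nu|^4).$$

So $\|K\xi\|^2\le\langle\xi,K\xi\rangle\le C(|\nu|\|\xi\|+|\nu|^2)$. Moreover $AD\xi=A\zeta=O(|\nu|)$, and (2.5) gives

$$\|\xi\|\le\|D\xi\|\le C(\|K\xi\|+|\nu|).$$

Together these imply $\|D\xi\|\le C|\nu|$. Since $\zeta=cDu+D\xi$ has norm one, $|c|$ is bounded away from zero.

*Step 3.* Pairing (4.4) with $u$ gives $\langle u,A\zeta\rangle=-2\nu c+O(|\nu|^2)$. On the other hand, $Av=N(v)-Wv$, so $\|Au\|=O(m^2)$ and

$$\langle u,A\zeta\rangle=\langle Au,D\xi\rangle=O(m^2|\nu|).$$

Hence $c=O(m^2+|\nu|)\to0$, contradicting Step 2. ∎

### 4.3. A converse for time-reversible breathers

**Proposition 2.** *Let $v$ be a small breather which is even in $\tau$. Suppose that, on odd functions of $\tau$, $A$ is nonnegative with kernel spanned by $v_\tau$. If $H$ is not nonnegative, there is a real Floquet multiplier greater than one.*

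*Proof.* Write $B_\sigma=A_\sigma-C_\sigma$, where

$$A_\sigma=A+\sigma^2K\frac{3D^2+\sigma^2}{(D^2+\sigma^2)^2},\qquad C_\sigma=\frac{2\sigma KD^2\partial_\tau}{(D^2+\sigma^2)^2}.$$

The operator $A_\sigma$ is symmetric and preserves parity in $\tau$. By Section 4.1 its essential spectrum is positive. The operator $C_\sigma$ is antisymmetric and reverses parity.

For $\sigma>0$, $A_\sigma-A$ is nonnegative and injective, so the odd block $A_\sigma^-$ is positive and invertible. Hence $B_\sigma$ has a kernel whenever the following self-adjoint operator on even functions has one:

$$H_\sigma=A_\sigma^++C_\sigma^*(A_\sigma^-)^{-1}C_\sigma .$$

As $\sigma\to0$, perturbation of the simple isolated eigenvalue $0$ of $A_0^-$ gives the norm limit

$$\sigma^2(A_\sigma^-)^{-1}\to\frac{v_\tau\langle v_\tau,\cdot\,\rangle}{3\langle v,Kv\rangle}.$$

Also $\sigma^{-1}C_\sigma$ converges in norm, and $\sigma^{-1}C_\sigma^*v_\tau\to2Kv$. Therefore $H_\sigma$ tends to the even block of $H$. This block has a negative direction, because $H=A\ge0$ on odd functions.

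For large $\sigma$ we have $H_\sigma\ge\frac12$. By continuity, the bottom of the spectrum of $H_\sigma$ is zero for some $\sigma>0$. Since $H_\sigma\ge A_\sigma^+$, the essential spectrum is positive, so zero is an eigenvalue. ∎

### 4.4. Standing and rotating breathers

The values of $\rho$ at which $\Gamma_{\rm s}(0)$ and $\Gamma_{\rm r}$ vanish are

$$\rho_*=\frac{459}{880}-\frac{243}{220}\,\frac{2T-M}I,\qquad\rho_{\rm r}=\frac{27}{40}-\frac{27}{20}\,\frac{2T-M}I.\tag{4.7}$$

In the appendix we prove that

$$0<\rho_*<\frac{459}{880},\qquad\rho_{\rm r}<\frac{27}{40}.\tag{4.8}$$

**Theorem 2.**

*(i) If $d<\rho_*b^2$, and in particular if $d\le0$, then for every $E>E_*$ sufficiently close to $E_*$ there is a spectrally stable standing breather of energy $E$. Its amplitude is of order $(E-E_*)^{1/2}$.*

*(ii) If $d>\rho_*b^2$, there is $\delta>0$ such that every breather with amplitude less than $\delta$ and energy less than $E_*+\delta$ has a real Floquet multiplier greater than one.*

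*(iii) If $d>\rho_{\rm r}b^2$, and in particular if $40d\ge27b^2$, the rotating breather of Theorem 1 has a real Floquet multiplier greater than one for all small $\varepsilon$.*

*Proof.* First consider any standing breather, shifted so that $\tau_0=0$. It is even in $\tau$, by uniqueness of $w$. On odd functions only the coefficients $c_3=1$ and $c_4=\frac13$ enter Lemma 1. So the spectrum there is positive apart from one small eigenvalue, which is exactly zero because $Av_\tau=0$. The hypothesis on $A$ in Proposition 2 therefore holds.

Now differentiate the identity $S_v|_{Z^\perp}=0$ with respect to $(\Omega,q)$. At a solution, this shows that the tangent space of the manifold $\{(v(\Omega,q),\Omega)\}$ is $S''$-orthogonal to $Z^\perp\times\{0\}$. These two spaces are complementary. On the first, $S''$ is the Hessian $s''$ in $(\Omega,q)$, and on the second it has index one. By (4.2), $\operatorname{ind}H=\operatorname{ind}s''$.

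Propositions 1 and 2 now give an exact criterion. *A small standing breather is spectrally stable if $s''\ge0$, and otherwise has a real multiplier greater than one.*

(i) By (3.5) and $\rho_*>0$, we have $\min_\theta\Gamma_{\rm s}>0$. Let $E=E_*(1+\delta)$ and $F=(s+E)/\Omega$. Set $\eta=\delta z$, with $z$ in a fixed interval $[z_1,z_2]\subset(0,\infty)$. Then (3.4) gives

$$F=\frac E3+\frac{E_*\delta^2}{27}\left(\frac{\Gamma_{\rm s}(\theta)}Mz^2-3z\right)+O(\delta^{5/2}).$$

Choose $z_1$ small and $z_2$ large. Since $F$ is periodic in $q$, it attains its minimum over $(z,q)$. For small $\delta$, it does so with $z_1<z<z_2$.

At this point $s_q=0$ and $\Omega s_\Omega-s=E$, so we have a breather of energy $E$. Since $\nabla F=0$, we also have $s''=\Omega F''\ge0$, and the breather is stable. Its amplitude follows from (3.6).

(ii) By Theorem 1(iii) the breather is standing. As $\rho>0$, the equation $s_\theta=0$ and (3.4) imply $\sin6\theta=o(1)$. There are two possibilities.

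* If $\cos6\theta=1+o(1)$, then $\Gamma_{\rm s}=\frac{220}{243}(\rho_*-\rho)I+o(1)$, so $s_{\Omega\Omega}<0$.
* If $\cos6\theta=-1+o(1)$, then $\Gamma_{\rm s}''=-\frac{80}{27}\rho I+o(1)$, so $s_{\theta\theta}<0$.

In either case the criterion gives instability.

(iii) We work with functions invariant under rotation through $2\pi/3$. This removes the modes $\partial_jR$ from Lemma 1. So $A$ has three negative eigenvalues, and its kernel is spanned by $v_\tau$. We have

$$B_\sigma=A+2\sigma K\partial_\tau^{-1}-3\sigma^2K\partial_\tau^{-2}+O(\sigma^3),\qquad A(\Omega v_\Omega)=-2Kv,$$

and $\langle v_\tau,Kv\rangle=0$. By second-order perturbation theory, the zero eigenvalue moves to

$$\frac{3\langle v,Kv\rangle-2\Omega\langle Kv,v_\Omega\rangle}{\|v_\tau\|^2}\,\sigma^2+O(\sigma^3)=-\frac{\Omega^2s_{\Omega\Omega}}{\|v_\tau\|^2}\,\sigma^2+O(\sigma^3).$$

This is positive for small $\sigma$, since $\Gamma_{\rm r}<0$.

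By Section 4.1, the spectrum of $B_\sigma$ in the closed left half-plane consists of finitely many eigenvalues of finite algebraic multiplicity. Non-real ones occur in conjugate pairs. Counted with multiplicity, the number of negative real eigenvalues is thus odd for small $\sigma>0$, and its parity is constant while $B_\sigma$ is invertible. For large $\sigma$ there are none, because $B_\sigma\to1-W$. Hence $B_\sigma$ has a kernel for some $\sigma>0$. ∎

## 5. Discussion

We have shown that the single ratio $d/b^2$ decides whether the hexagonal lattice with a symmetric potential has stable small breathers near the limiting energy $E_*$. The stability statement covers the whole Floquet spectrum on the infinite lattice, with no symmetry imposed on the perturbations. The results sharpen the picture in [4] in three ways.

First, the stationary breather of [4] exists exactly, but it does not have the least energy. The asymptotic value $0.7523$ quoted there for $b=1$ is the sech approximation to $\frac32E_*$. Standing breathers approach $E_*\approx0.500/b$. This is a sharp bound in the limit of small amplitude, and need not be a global minimum. Indeed, when $d>\rho_*b^2$, (3.8) shows that the breathers which minimise $s$ over $q$ have energy slightly below $E_*$.

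Second, the higher-order envelope dynamics is anisotropic. The cubic term in (2.6) is absent from the generalised NLS equation of [4]. Through $T$, it contributes to the stability boundary at the same order as fourth-order dispersion and the quintic nonlinearity.

Third, increasing $d$ is destabilising. Throughout the range $40d>27b^2$, both the small standing breathers and the small rotating breather of Theorem 1 are unstable. This is compatible with the long lifetimes observed in [4], since Step 1 of Proposition 1, which does not use $H\ge0$, shows that all growth rates vanish with the amplitude.

Our stability result is spectral, and we make no claim of nonlinear stability. We have not treated the borderline $d=\rho_*b^2$, the rotating breather for $d\le\rho_{\rm r}b^2$, asymmetric potentials or moving breathers.

## Appendix. Estimates for the Townes soliton

To prove (4.8), it suffices to show that

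$$M<2T<M+\tfrac{17}{36}I.\tag{A1}$$

Put $\lambda=I/M$.

**Bounds on $M$ and $\lambda$.** Inserting the trial function $\operatorname{sech}r$ of [4] into (2.2) gives

$$M\le\frac{4\pi\ln2\,(2\ln2+1)}{4\ln2-1}<\frac{15\pi}4.\tag{A2}$$

The planar inequality $\pi\int f^6\le\int|\nabla f|^2\int f^4$ of Del Pino and Dolbeault [17] then yields $\lambda\le2M/\pi<15/2$.

The sharp planar Nash inequality [18] is

$$\|f\|_2^4\le\frac4{\pi j_{1,1}^2}\|\nabla f\|_2^2\|f\|_1^2,$$

where $j_{1,1}>3.83$ is the first positive zero of the Bessel function $J_1$. Multiplying the equation for $R$ by $R^3$ gives $3\int R^2|\nabla R|^2=(\lambda-2)M$. Taking $f=R^2$, we find $\lambda-2\ge3\pi j_{1,1}^2/(4M)>2.9$. Hence

$$4.9<\lambda<7.5.\tag{A3}$$

**The lower bound in (A1).** Regard $t=|p|^2$ as a random variable, with $p$ distributed in proportion to $|\hat R(p)|^2$. Then $\mathbb Et=1$ and $\mathbb Et^2=\lambda-3$. Define $T_0$ like $T$, with $1-\Delta$ in place of $L_-$. The angular mean of $h^2$ is $t^3/2$, so

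$$\frac{2T_0}M=\mathbb E\frac{t^3}{1+t}=\lambda-3-\mathbb E\frac1{1+t}.\tag{A4}$$

Since $L_-\le1-\Delta$, we have $T\ge T_0$. The Cauchy–Schwarz inequality and (A3) give

$$\frac{2T}M\ge\frac{(\mathbb Et^2)^2}{\mathbb E(t+t^2)}=\frac{(\lambda-3)^2}{\lambda-2}>1 .$$

**A pointwise bound.** We claim that

$$r^2R(r)^2<8/5.\tag{A5}$$

Suppose that the maximum $y$ of the left side is at least $8/5$, and is attained at $r_0$. Then $R'(r_0)=-R(r_0)/r_0$. Put $z=R(r_0)^2$ and $B=\int_{r_0}^\infty R^2r\,dr$.

The function $U=\sqrt r\,R$ satisfies $U''=(1-R^2-\frac1{4r^2})U\le U$. So $e^{-r}(U'+U)$ decreases to zero, and $U'+U\ge0$. This gives $B\ge\frac12U(r_0)^2=\frac12\sqrt{yz}$.

Integrating the identity $\{r^2(R'^2-R^2+\frac12R^4)\}'=r(R^4-2R^2)$ gives

$$z-y+\tfrac12yz=\int_{r_0}^\infty(2R^2-R^4)r\,dr\ge(2-z)B .$$

If $z\le1$, positivity of the left side forces $z\ge8/9$, and so $B>\frac12$. But the left side is then at most $\frac15$, which is impossible. Thus $z>1$ and $B>5/8$.

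On $[0,r_0]$ we have $R>1$, so $R^3-R$ decreases with $r$. Therefore $-R'/r=r^{-2}\int_0^r(R^3-R)r'\,dr'$ also decreases, and is at least $\sqrt z/r_0^2$. It follows that $R\ge\frac12\sqrt z\,(3-r^2/r_0^2)$ on this interval. Hence

$$\frac M{2\pi}\ge\frac{19}{24}y+B>\frac{19}{15}+\frac58>\frac{15}8 .$$

This contradicts (A2) and proves (A5).

**The upper bound in (A1).** In angular momentum one, $L_+\ge0$. Passing to angular momentum three adds $8/r^2$ to $-\Delta$. In that sector, (A5) gives

$$1-\Delta\ge3R^2+8/r^2\ge8R^2 .$$

So $L_-\ge\frac78(1-\Delta)$ there, and $T\le\frac87T_0$.

Let $Y=R+rR'$. Then $L_+Y=-2R$, $\int RY=0$ and $\int Y(1-\Delta)R=\int YR^3=M$. Using (A5) again,

$$\int Y(1-\Delta)Y=3\int R^2Y^2=3\int r^2R^2R'^2<5M .$$

Thus $\psi=R-Y/5$ satisfies $\int R\psi=M$ and $\int\psi(1-\Delta)\psi\le\frac95M$. By the Cauchy–Schwarz inequality,

$$\mathbb E\frac1{1+t}=\frac1M\int R(1-\Delta)^{-1}R\ge\frac59 .$$

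Finally, (A3) and (A4) give

$$1+\frac{17}{36}\lambda-\frac{2T}M\ge1+\frac{17}{36}\lambda-\frac87\left(\lambda-\frac{32}9\right)=\frac{1276-169\lambda}{252}>0 .$$

This completes the proof of (A1). ∎
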